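# Large points on covers of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the height, with respect to any divisor, of the points of a ramified cover of an abelian variety that lie above a group of finite rank. We deduce a theorem on integral points, and an open image theorem for families over an abelian base of any dimension.

## 1. Introduction

### 1.1. The distribution of large points

**1.1.1. Abelian varieties and heights.** The field $K$ is a number field, or the function field of a curve over an algebraically closed field of characteristic $0$. Varieties are irreducible and defined over $\overline K$. We consider an abelian variety $A$, a symmetric very ample line bundle $L$ on it, and the canonical height $\hat h$ of $L$. Given a subgroup $\Gamma\subset A(\overline K)$ of finite rank, put
$$\Gamma_\epsilon=\{\gamma+z\ :\ \gamma\in\Gamma,\ \ \hat h(z)\le\epsilon\,(1+\hat h(\gamma))\}.$$

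Theorems of Bogomolov and Mordell–Lang type say which subvarieties contain many points close to $\Gamma$. A finer question is how these points are distributed. For points of height tending to $0$, equidistribution gives a complete answer. On any generically finite cover of $A$, and for any adelic line bundle, the heights of a generic sequence of such points converge to an intersection number [SUZ, Yu, Gu]. We answer the question for points of height tending to infinity.

**Theorem A.** *Let $X$ be a smooth projective variety, $\pi\colon X\to A$ a surjective, generically finite morphism of degree $d$, and $M$ a divisor on $X$. For every $\delta>0$ there are $\epsilon>0$, $c>0$ and a proper closed subset $Y\subset X$ such that*
$$\Bigl|\,h_M(y)-\frac1d\,h_{\pi_*M}(\pi(y))\Bigr|\le\delta\,\hat h(\pi(y))+c$$
*for all $y\in X(\overline K)\setminus Y$ with $\pi(y)\in\Gamma_\epsilon$.*

So the $d$ preimages of a point have asymptotically the same height, even when they are not Galois conjugate. For instance, let $f$ be an algebraic function on $A$. Along a generic sequence $x\in\Gamma$ of height tending to infinity, $h(f(x))$ equals a fixed quadratic form in $x$ up to $o(\hat h(x))$, whichever branch of $f$ is chosen.

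**1.1.2. Integral points and monodromy.** The first application is a case of the Lang–Vojta conjecture.

**Theorem B.** *Assume that $\pi\colon X\to A$ is as above and is defined over a number field $k$. Let $D$ be an effective divisor on $X$ such that $\pi_*D$ is ample. Fix a finite set $\Sigma$ of places containing the infinite ones, and a projective model of $(X,D)$ over the $\Sigma$-integers. Then the points $y\in X(\overline k)$ which satisfy $\pi(y)\in A(k)$ and meet $D$ at no place outside $\Sigma$ are not Zariski dense. In particular, the $\Sigma$-integral points of $X\setminus D$ are not Zariski dense.*

If $A$ is geometrically simple, $D$ can be any prime divisor that $\pi$ does not contract. On a surface it may be a single curve of negative self-intersection.

For the second application, let $U\subset A$ be a dense open subset and $\mathcal B\to U$ an abelian scheme, both over $k$. Fix a prime $\ell$, and let $G$ be the image of $\pi_1(U)$ acting on the $\ell$-adic Tate module. For $x\in U(k)$, the Galois representation of $\mathcal B_x$ has image a subgroup $G_x\subset G$.

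**Theorem C.** *Assume that $\mathcal B$ has potentially purely multiplicative reduction along some ample prime divisor of $A_{\overline k}$. Then $G_x$ is open in $G$ for every $x\in U(k)$ outside a proper Zariski closed subset. For these $x$, the fiber $\mathcal B_x$ has the generic Mumford–Tate group.*

The last assertion is of Zilber–Pink type. It concerns the intersections of the graph of $U\to\mathcal A_g$ with $A(k)\times S$, for all special subvarieties $S$ at once. An example is the Jacobian of $w^2=\prod_{i=1}^{g+1}(t-a_i)^2+f$. Here $f$ and the $a_i$ are rational functions on $A$, and there is an ample prime divisor along which $f$ vanishes while the $a_i$ remain finite and distinct.

**1.1.3. Historical note.** Over function fields of characteristic $0$, the subvarieties with dense small points were determined by Cantat, Gao, Habegger and Xie [CGHX]. Liu [Li] combined their theorem with Mordell–Lang. Over number fields the corresponding results are due to Ullmo, Zhang, Faltings, Poonen and Rémond (see [Re]).

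Theorem A is classical when $X$ is a curve. When $d=1$, it is the gcd inequality that Silverman [Si] derived from Vojta's conjecture. That inequality was proved by G. Gao over function fields [Ga], and in [AS] for rational points of abelian surfaces over number fields. Our concern is the case $d>1$, on which both applications depend.

When $D$ is big on $X$, Theorem B follows from Faltings' approximation theorem [Fa]. Over a base of dimension one, Theorem C is due to Cadoret and Tamagawa [CT], with no assumption on the reduction. In higher dimension, the unconditional results that we know of produce many points with large image, for example a set of density one on a rational base [Zy]. They do not confine the exceptions to a proper subvariety.

Our theorems are ineffective, and Theorem C does not bound the index of $G_x$. We do not settle the relative Bogomolov conjecture over number fields, which is the most direct open successor of [CGHX], nor the Bombieri–Lang conjecture for ramified covers.

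### 1.2. An overview of the proof of Theorem A

**1.2.1. Notation.** Line bundles are written additively. We write $h$ for the Weil height on projective space. Sums $\sum_v$ over places carry the weights that make heights independent of the field of definition. The volume of a $\mathbf Q$-line bundle $\xi$ on a variety $Z$ of dimension $n$ is $\operatorname{vol}(\xi|_Z)=\lim n!\,h^0(Z,e\xi)/e^n$, for $e$ sufficiently divisible. Only countably many varieties occur in the proof, so volumes may be computed after embedding a field of definition in $\mathbf C$.

**1.2.2. The main ingredients.** We may assume $\pi_*M=0$. A counterexample then provides points $y_1,\dots,y_m$ of rapidly increasing heights, on which $h_M$ is very negative, and whose images in $A$ have almost the same direction.

The **first step** shows that a Vojta bundle on $X^m$ remains big when we add a large multiple of $M$, spread evenly over the $m$ factors. As in [CGHX], positivity is read from a curvature form. The form is now indefinite, so we use the holomorphic Morse inequalities. The curvatures of $M$ at the $m$ points behave as independent random matrices of mean zero, and their average is negligible. A law of large numbers plays a comparable part in the work of Faltings and Wüstholz [FW].

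The **second step** shows that a big Vojta bundle has almost non-negative height at $(y_1,\dots,y_m)$. This follows the method of Vojta and Faltings [Vo, Fa]. We replace their descent by the choice of minimal auxiliary varieties, as is done in [OA]. To make this choice we use an ultrapower, in the spirit of the globally valued fields of Ben Yaacov and Hrushovski.

## 2. Volumes of Vojta bundles

In this section the ground field is $\mathbf C$.

### 2.1. Vojta bundles and their forms

Let $\pi\colon X\to A$ be a morphism, with $X$ smooth and projective. On $X^m$, let $x_i$ be the composite of the $i$-th projection with $\pi$, and set
$$P_{ij}=\tfrac12\bigl((x_i+x_j)^*L-x_i^*L-x_j^*L\bigr).$$
By the theorem of the cube, $(\sum e_ix_i)^*L=\sum e_ie_jP_{ij}$ for all integers $e_i$.

A **Vojta datum** consists of an integer $m\ge2$, a rational quadratic form $q=\sum a_{ij}T_iT_j$ in $m$ variables, and a $\mathbf Q$-line bundle $N$ on $X$. For $s\in\mathbf Q_{>0}^m$, it defines
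$$\xi_s=\sum_{i,j}a_{ij}s_is_jP_{ij}+\sum_i s_i^2N_i ,$$
where $N_i$ is the pull-back of $N$ from the $i$-th factor. We shall use the form
$$q_0=\sum_{i<m}(T_i-T_{i+1})^2.$$

Let $\omega$ be the translation invariant form in $c_1(L)$, and choose a smooth real $(1,1)$-form in $c_1(N)$. These determine a form $\alpha_s$ in $c_1(\xi_s)$.

Consider a product $Z=\prod Z_i$ of subvarieties of dimension $r$. At a smooth point $z$, the hermitian form $\alpha_s$ is obtained from $\alpha_{(1,\dots,1)}$ by multiplying the summand $T_{z_i}Z_i$ by $s_i$. Its signature is therefore independent of $s$, and
$$\alpha_s^{mr}|_Z=u(s)\,\alpha_{(1,\dots,1)}^{mr}|_Z,\qquad u(s):=\prod_i s_i^{2r}.\tag{2.1}$$
The same scaling holds for mixed products of such forms.

### 2.2. Subvarieties with finite stabilizer

**Lemma 2.1.** *Take $X=A$. Let $V\subset A$ have dimension $r\ge1$ and finite stabilizer. There are $m$, a rational $\kappa>0$ and $c_0>0$ such that, for $q=q_0-\kappa T_1^2$ and $N=0$,*
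$$\operatorname{vol}(\xi_s|_{V_1\times\dots\times V_m})\ge c_0\,u(s)$$
*for all $s$ and all subvarieties $V_i$ with the cohomology class of $V$.*

*Proof.* For $m$ large, the consecutive differences define a generically finite map $V^m\to A^{m-1}$ (see [Fa, §4] or [Li, §3]). Write $\xi_s=P-\kappa Q$, where $P$ and $Q$ are the nef bundles attached to $q_0$ and $T_1^2$. By (2.1), on $\prod V_i$ we have $P^{mr}=c_1u(s)$ and $P^{mr-1}Q=c_2u(s)$. The constants depend only on $m$ and the class of $V$, and $c_1>0$. Siu's inequality
$$\operatorname{vol}(P-\kappa Q)\ge P^{mr}-mr\kappa\,P^{mr-1}Q$$
gives the result for $\kappa$ small. ∎

### 2.3. Covers of cosets

We need Demailly's holomorphic Morse inequality [Dem]. Let $Z$ be smooth projective of dimension $n$, and let $\alpha$ be a smooth form in $c_1(\xi)$. Then
$$\operatorname{vol}(\xi)\ge I(Z,\alpha):=\int_{Z(\alpha,\le1)}\alpha^n,\tag{2.2}$$
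where $Z(\alpha,\le1)$ is the set on which $\alpha$ is non-degenerate with at most one negative eigenvalue. Extended by zero, the integrand is a continuous function of the hermitian form $\alpha$.

Suppose that $\pi$ is surjective and generically finite. Let $C\subset A$ be an abelian subvariety of dimension $r\ge1$, and let $X\to S\to A/C$ be the Stein factorization. Choose a smooth dense open subset $S^o\subset S$ over which $X\to S$ is smooth and each fiber $X_t$ maps onto a coset of $C$.

**Proposition 2.2.** *Assume $\pi_*M=0$, and let $\lambda$ be a positive integer. There are positive integers $m$, $R$ and a number $c_0>0$ such that, for*
$$q=Rq_0+T_1^2,\qquad N=\frac{\lambda}{m}M,$$
*we have $\operatorname{vol}(\xi_s|_{X_{t_1}\times\dots\times X_{t_m}})\ge c_0\,u(s)$ for all $s$ and all $t_1,\dots,t_m\in S^o$.*

*Proof.* Fix a smooth form $\mu$ in $c_1(M)$, a point $t_0\in S^o$, and put $F=X_{t_0}$. Equip $F$ with the probability measure proportional to $\pi^*\omega^r$. At almost every $z\in F$, the differential of $\pi$ identifies $T_zF$ with $\operatorname{Lie}C$. In an orthonormal basis for $\omega$, the form $\mu$ thus becomes a random hermitian matrix $\mu(z)$ of size $r$.

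*The matrix $\mu(z)$ has integrable minors and mean zero.* A minor of order $j$ has the form $(\mu^j\wedge\pi^*\beta)/\pi^*\omega^r$, with $\beta$ an invariant $(r-j,r-j)$-form on $A$. The numerator is smooth on $F$, so the minor is integrable.

For $j=1$, the integral $\int_{X_t}\mu\wedge\pi^*\beta$ does not depend on $t$, because $S^o$ is connected. Its sum over the components of a general fiber of $X\to A/C$ is the intersection number of $\pi_*M$, $[C]$ and $\beta$. This is zero, so each integral is zero.

*A law of large numbers.* Let $z_1,\dots,z_m$ be independent random points of $F$, and set
$$J_m=\mathrm{Id}+\frac{\lambda}{m}\sum_{i=1}^m\mu(z_i).$$
Then $J_m\to\mathrm{Id}$ in probability. Expanding the determinant gives
$$\det J_m=\sum_{j=0}^r\frac{\lambda^j}{m^j}\sum_{i_1,\dots,i_j}\Delta_j\bigl(\mu(z_{i_1}),\dots,\mu(z_{i_j})\bigr),$$
where $\Delta_j$ is the polarization of the sum of the principal minors of order $j$.

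Each term is a linear combination of products containing one minor of $\mu(z_i)$ for each distinct index $i$. By independence, it is integrable. The law of a term depends only on $j$ and on which indices coincide, so finitely many laws occur as $m$ varies. Averages of variables from a uniformly integrable family are uniformly integrable. Hence so is the sequence $\det J_m$, and
$$\mathbf E\bigl[\det J_m\cdot\mathbf 1_{\{J_m\text{ has at most one negative eigenvalue}\}}\bigr]\longrightarrow1 .\tag{2.3}$$
Fix $m\ge2$ for which this expectation is positive.

*The choice of $R$.* Let $\alpha=\alpha_{(1,\dots,1)}$ on $F^m$. Its value on $(v_1,\dots,v_m)\in(\operatorname{Lie}C)^m$ is
$$R\sum_{i<m}|v_i-v_{i+1}|^2+|v_1|^2+\frac\lambda m\sum_i\mu(z_i)(v_i,v_i).$$
In the coordinates $v_1,v_2-v_1,\dots,v_m-v_{m-1}$, its matrix is
$$\begin{pmatrix}J_m&*\\ *&R\,\mathrm{Id}+*\end{pmatrix},$$
where the starred blocks do not depend on $R$. So $R^{-r(m-1)}\det\alpha$ tends to $\det J_m$. Where $\det J_m\ne0$, the form $\alpha$ has the same number of negative eigenvalues as $J_m$ once $R$ is large.

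The form $R^{-r(m-1)}\alpha^{mr}$ is a polynomial in $1/R$ with coefficients smooth on $F^m$, so dominated convergence applies. It shows that $R^{-r(m-1)}I(F^m,\alpha)$ tends to a positive multiple of the expectation in (2.3). Fix $R$ with $I(F^m,\alpha)=2c_0>0$.

*Uniformity.* By continuity, $I(\prod X_{t_i},\alpha)\ge c_0$ on a euclidean neighbourhood of $(t_0,\dots,t_0)$. On this neighbourhood, (2.1) and (2.2) give the required bound for all $s$. The neighbourhood contains very general points of $(S^o)^m$. At such points every $h^0(e\xi_s)$ takes its minimal value, by semicontinuity. So the bound holds on all of $(S^o)^m$. ∎

## 3. The height and the volume

We return to $\overline K$. Let $X\subset\mathbf P^a$ be smooth and projective, with a morphism $\pi\colon X\to A$.

### 3.1. The locus of a sequence

Fix a non-principal ultrafilter on $\mathbf N$. Its members are called **large** sets, and limits in $n$ are taken along it. Let $H_n\to\infty$ be squares of integers.

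Let $\mathbb K$ be the ultrapower of $\overline K$. The classes of sequences $(b_n)$ with $h(b_n)/H_n\to0$ form a subfield $\mathbb K_0\supset\overline K$. It is algebraically closed, since the height of a root is bounded in terms of the heights of the coefficients.

A sequence $y_n\in X(\overline K)$ with $h(y_n)=O(H_n)$ defines a point $y\in X(\mathbb K)$. Its **locus** $Z$ is the smallest subvariety defined over $\mathbb K_0$ that contains $y$. It is represented by subvarieties $Z_n\ni y_n$ of bounded degree and of dimension $r=\dim Z$.

**Lemma 3.1.** *Assume $r\ge1$. After a linear change of coordinates with rational coefficients, the following hold for $n$ in a large set.*

1. *The projection $\rho=[z_0:\dots:z_r]$ is a finite morphism $Z_n\to\mathbf P^r$, and $z_0(y_n)\neq0$.*
2. *For $j>r$ there is a form $p_{j,n}(z_0,\dots,z_r,z_j)$ of bounded degree, monic in $z_j$, which vanishes on $Z_n$ and satisfies $\partial p_{j,n}/\partial z_j(y_n)\ne0$. The largest height $\tau_n$ of these forms is $o(H_n)$.*

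*Moreover:*

3. *For every $c$ there is $\eta_0>0$ such that, for $n$ in a large set, $\rho(y_n)$ lies on no hypersurface of degree at most $c$ and height at most $\eta_0H_n$.*

*Proof.* Apply Noether normalization to $Z$, and let $p_j$ be the minimal polynomial of $z_j$. Neither $z_0$ nor $\partial p_j/\partial z_j$ vanishes identically on $Z$, so neither vanishes at $y$. This gives (1) and (2). If (3) failed, $\rho(y)$ would lie on a hypersurface defined over $\mathbb K_0$. That is impossible, because $\rho(Z)=\mathbf P^r$. ∎

### 3.2. Siegel's lemma and the product theorem

In an adelically normed space, put $\operatorname{ht}(f)=\sum_v\log\|f\|_v$. The following form of Siegel's lemma results from Minkowski's theorem, or from Riemann–Roch over a function field (compare [Fa, §2]).

**Lemma 3.2.** *Let $\varphi\colon E\to E'$ be a non-injective linear map of adelic vector bundles over a finite extension $K'$ of $K$, and let $T\ge0$. Assume that $\sum_v\log\|\varphi\|_v\le T$, that $E$ is spanned by vectors of height at most $T$, and that non-zero vectors of $E'$ have height at least $-T$. Then $\ker\varphi$ contains a non-zero vector of height at most*
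$$\frac{\dim E}{\dim\ker\varphi}\,\bigl(3T+O(1+\log\dim E)\bigr).$$
*The implied constant depends on $K'$ and on the finite set of places at which the norms do not come from lattices.*

Indeed, up to the error term, $E$ has degree at least $-T\dim E$, and $E/\ker\varphi$ has degree at most $2T\dim E$.

Let $\Psi$ be a non-zero form of multidegree $(d_1,\dots,d_m)$ on $(\mathbf P^r)^m$. Its **index** at a point is the least value of $\sum|\beta_i|/d_i$ over the non-zero coefficients of its Taylor expansion there. Here $\beta_i\in\mathbf N^r$ is the exponent in the $i$-th block of variables.

**Theorem 3.3** (Faltings' product theorem [Fa, §3], [Ev]). *Given $m$, $r$ and $\sigma>0$, there is $c$ with the following property. Suppose that $d_i\ge c\,d_{i+1}$ for all $i<m$, and that $\Psi$ has index at least $\sigma$ at $(w_1,\dots,w_m)$. Then some $w_i$ lies on a hypersurface of degree at most $c$ and height at most*
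$$c\,\bigl(h(\Psi)+d_1+\dots+d_m\bigr)/d_i .$$

The usual statement gives a proper subvariety through $w_i$, and its Chow form supplies the hypersurface. The proof consists of a multiplicity estimate, valid in characteristic $0$, and Bézout's inequality for degrees and heights. It therefore applies over our function fields too (see also [Li, §4]).

### 3.3. Big Vojta bundles have non-negative height

Give the $P_{ij}$ their canonical metrics, and fix an adelic metric on $N$. The height for $\xi_s$ is then
$$h_{\xi_s}(z)=\sum a_{ij}s_is_j\langle\pi z_i,\pi z_j\rangle+\sum s_i^2h_N(z_i),$$
where $\langle\ ,\ \rangle$ is the Néron–Tate pairing. For a tuple $\mathbf n=(n_1,\dots,n_m)$, put
$$s_i=H_{n_i}^{-1/2},\qquad Z_{\mathbf n}=\prod Z_{n_i},\qquad y_{\mathbf n}=(y_{n_1},\dots,y_{n_m}).$$

**Theorem D.** *Assume $r\ge1$. Fix a Vojta datum, and suppose that there is $c_0>0$ with $\operatorname{vol}(\xi_s|_{Z_{\mathbf n}})\ge c_0u(s)$ whenever the $n_i$ belong to a certain large set. Then for every $\theta>0$ there are a large set $\mathcal I$ and a number $c$ such that*
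$$h_{\xi_s}(y_{\mathbf n})\ge-\theta$$
*whenever all $n_i$ are in $\mathcal I$ and $H_{n_{i+1}}\ge cH_{n_i}$ for all $i<m$.*

*Proof.* Put $\eta=\sum s_i^2(1+\tau_{n_i})$. By shrinking $\mathcal I$, we can make $\eta$ as small as we wish. For a given $\mathbf n$, we work over a finite extension of $K$ over which everything is defined, and we take $e$ large and divisible. Constants implied by $O$ are independent of $\mathbf n$ and $e$.

Since the $p_{j,n}$ are monic,
$$\sum_v\log\sup_{z\in Z_n}\frac{\max_{j\le a}|z_j|_v}{\max_{j\le r}|z_j|_v}=O(1+\tau_n).\tag{3.1}$$

*Step 1: a small section.* Choose an integer $b$ such that $b\sum T_i^2-q$ is positive definite, and write this form as a sum of squares of rational linear forms. Choose a positive integer $b'$ such that $N'=b'\mathcal O(1)-b\,\pi^*L-N$ is ample. Set
$$P=b'\sum s_i^2\,\mathcal O_i(1),\qquad Q=P-\xi_s .$$

Then $Q$ is the sum of the $s_i^2N'_i$ and of boundedly many terms $\nu^{-2}\phi^*L$. Here $\phi$ is an integral linear combination of the $x_i$, and $\nu$ is a common denominator, which we may take to be at least $1/s_1$.

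Take fixed generating sections of $L$ and of a multiple of $N'$. Products of suitable powers of their pull-backs give boundedly many sections $g_l$ that generate $eQ$ and satisfy
$$\sum_v\sup\bigl|\log\max_l\|g_l\|_v\bigr|=O(e\eta).\tag{3.2}$$
The map $f\mapsto(fg_l)_l$ identifies $H^0(Z_{\mathbf n},e\xi_s)$ with the kernel of
$$\varphi\colon\bigoplus_lH^0(Z_{\mathbf n},eP)\to\bigoplus_{l,l'}H^0(Z_{\mathbf n},e(P+Q)),\qquad(F_l)\mapsto(g_lF_{l'}-g_{l'}F_l).$$

We check the hypotheses of Lemma 3.2 for the supremum norms, with $T=O(e\eta)$. The norm of $\varphi$ is controlled by (3.2). The source is spanned by monomials when $e$ is large.

For the target, consider the points $z\in Z_{\mathbf n}$ such that all coordinates of the $\rho(z_i)$ are roots of unity. They are Zariski dense, and (3.1) gives $h_{P+Q}(z)=O(\eta)$. Evaluating a non-zero section at one of them where it does not vanish shows that its height is at least $-O(e\eta)$.

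The source has dimension $O(e^{mr}u(s))$. By the volume hypothesis, the kernel makes up at least a fixed proportion of it. Lemma 3.2 and (3.2) therefore give a non-zero section
$$f\in H^0(Z_{\mathbf n},e\xi_s),\qquad\operatorname{ht}(f)\le O(e\eta).$$

*Step 2: a lower bound for the index.* By Lemma 3.1, the affine coordinates of the $\rho(z_i)$ are local coordinates on $Z_{\mathbf n}$ at $y_{\mathbf n}$. Expand $f$ in these coordinates and in a local frame of $e\xi_s$. Among the non-zero coefficients, choose one whose exponent $\beta$ minimizes $\sum|\beta_i|H_{n_i}$. By minimality, it defines a non-zero vector $f_\beta$ in the fiber of $e\xi_s$ at $y_{\mathbf n}$, independent of the frame.

The bundles $P_{ij}$ and $N_i$ are fixed. So there are radii $\varepsilon_v>0$, equal to $1$ at almost all places, with the following property. On open balls of radius $\varepsilon_v$, fixed multiples of these bundles have frames whose logarithmic norms are bounded by constants $c_v$, with $c_v=0$ at almost all places. Since $s_is_j\le\eta$, we obtain frames of $e\xi_s$ with logarithmic norm $O(e\eta\,c_v)$.

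Apply the implicit function theorem to the equations $p_{j,n_i}=0$. Their coefficients, the coordinates of $y_{n_i}$, and the non-zero numbers $\partial p_{j,n_i}/\partial z_j(y_{n_i})$ all have height $O(H_{n_i})$. Hence the local inverse of $\rho$ converges on an open polydisc of radius $r_{i,v}\le1$, and maps it into the ball of radius $\varepsilon_v$ around $y_{n_i}$, where
$$\sum_v\log(1/r_{i,v})=O(H_{n_i}).$$
Cauchy's inequality gives
$$\log\|f_\beta\|_v\le\log\|f\|_v+O(e\eta\,c_v)+\sum_i|\beta_i|\log(1/r_{i,v}).$$
Summing over $v$, we find
$$-e\,h_{\xi_s}(y_{\mathbf n})\le O(e\eta)+O\Bigl(\sum_i|\beta_i|H_{n_i}\Bigr).$$

Suppose now that $h_{\xi_s}(y_{\mathbf n})<-\theta$. For $\eta$ small, it follows that
$$\sum_i|\beta_i|H_{n_i}\ge\sigma_1e,\tag{3.3}$$
with $\sigma_1>0$ independent of $\mathbf n$ and $e$.

*Step 3: the product theorem.* Choose $l$ with $F=fg_l\ne0$. Let $\Psi$ be the norm of $F$ under the finite morphism $Z_{\mathbf n}\to(\mathbf P^r)^m$. The degree $\Delta$ of this morphism is bounded, and $\Psi$ has multidegree
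$$d_i=\Delta b'e/H_{n_i}.$$
Coefficients are bounded by the supremum on the unit polydisc, so (3.1) and (3.2) give $h(\Psi)=O(e\eta)$.

The section $f$ divides the pull-back of $\Psi$ in the regular local ring of $y_{\mathbf n}$. By (3.3), the index of $\Psi$ at $(\rho(y_{n_i}))_i$ is therefore at least some fixed $\sigma>0$.

Let $c$ be the constant of Theorem 3.3, and suppose $H_{n_{i+1}}\ge cH_{n_i}$ for all $i<m$. Then some $\rho(y_{n_i})$ lies on a hypersurface of degree at most $c$ and height $O(\eta H_{n_i})$. Once $\mathcal I$ is small enough, this contradicts Lemma 3.1(3). ∎

## 4. Proof of Theorem A

### 4.1. A sequence of counterexamples

Replace $M$ by $\pm(dM-\pi^*\pi_*M)$. We may then assume $\pi_*M=0$, and it is enough to bound $h_M$ from below.

Since $\pi^*L$ is big, every Weil height on $X$ is $O(1+\hat h\circ\pi)$ outside a proper closed subset. Suppose that the theorem fails for some $\delta>0$. Then there are points $y_n\in X(\overline K)$, with images $x_n=\pi(y_n)\in\Gamma_{1/n}$, such that
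$$h_M(y_n)\le-\delta\,\hat h(x_n)-n.\tag{4.1}$$

We may require $y_n$ to leave eventually each of countably many given proper closed subsets. In particular, we assume that $\pi$ is quasi-finite at $y_n$. We also assume that, for each abelian subvariety $C\neq0$, the points $y_n$ eventually lie above the open set $S^o$ of Section 2.3.

Inequality (4.1) forces $\hat h(x_n)\to\infty$. Choose squares $H_n$ with $\hat h(x_n)/H_n\to1$. Then $h(y_n)=O(H_n)$.

For the seminorm $\hat h^{1/2}$, the vectors $x_n/\sqrt{H_n}$ are bounded, and their distance to the finite dimensional space $\Gamma\otimes\mathbf R$ tends to $0$. So they converge along the ultrafilter. Thus, for every $\theta>0$, there is a large set on which
$$\sum_{i<m}\hat h\bigl(s_ix_{n_i}-s_{i+1}x_{n_{i+1}}\bigr)\le\theta.\tag{4.2}$$

### 4.2. The locus in $A$ is a coset

Let $V$ be the locus of $(x_n)$, and let $C$ be the neutral component of its stabilizer. Like every abelian subvariety, $C$ is defined over $\overline K$. The images $\bar x_n$ in $A/C$ have locus $\overline V=V/C$, whose stabilizer is finite.

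Suppose $\dim\overline V\ge1$. Then $(\bar x_n)$ is not rational over $\mathbb K_0$. So, for a canonical height on $A/C$, the ratio $\hat h(\bar x_n)/H_n$ has a limit $c_1>0$.

The varieties $\overline V_n$ have bounded degree. On a large set they therefore have one and the same cohomology class, and finite stabilizers. By Lemma 2.1, Theorem D applies on $A/C$ with $q=q_0-\kappa T_1^2$ and $N=0$. But (4.2) also holds for the $\bar x_n$. It shows that $h_{\xi_s}(\bar x_{\mathbf n})\le-\kappa c_1/2$ for all $n_i$ in a large set, which contradicts Theorem D.

Hence $V$ is a coset of $C$. We have $C\ne0$, because $\hat h(x_n)/H_n\to1$.

### 4.3. The locus in $X$

Let $X\to S\to A/C$ be the Stein factorization. The image of $(y_n)$ in $A/C$ is rational over $\mathbb K_0$, and hence so is its image $(t_n)$ in $S$. The locus of $(y_n)$ has the same dimension as $V$, namely $\dim C$. It is therefore represented by the fibers $Z_n=X_{t_n}$, with $t_n\in S^o$.

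Choose an integer $\lambda\ge3/\delta$, and take $m$ and $R$ from Proposition 2.2. Theorem D applies to the resulting datum. On the other hand,
$$h_{\xi_s}(y_{\mathbf n})=R\sum_{i<m}\hat h\bigl(s_ix_{n_i}-s_{i+1}x_{n_{i+1}}\bigr)+\frac{\hat h(x_{n_1})}{H_{n_1}}+\frac\lambda m\sum_i\frac{h_M(y_{n_i})}{H_{n_i}}.$$
By (4.1) and (4.2), this is at most $2-\lambda\delta\le-1$ for all $n_i$ in a large set. This contradicts Theorem D, and Theorem A is proved. ∎

## 5. Integral points and monodromy

### 5.1. Proof of Theorem B

Choose an effective divisor $D_0$ on $A$, defined over $k$, with $D\le\pi^*D_0$. Let $\lambda_{D_0,v}$ be its local heights. Faltings' approximation theorem [Fa, Theorem 2] states that, for each place $v$ and each $\delta>0$,
$$\lambda_{D_0,v}(x)\le\delta\,\hat h(x)+O(1)\qquad\text{for }x\in A(k)\setminus D_0 .$$

Let $y$ be as in the statement, with $x=\pi(y)\notin D_0$. Only the places above $\Sigma$ contribute to $h_D(y)$, so
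$$h_D(y)\le|\Sigma|\,\delta\,\hat h(x)+O(1).$$

Now apply Theorem A with $\Gamma=A(k)$. Since $\pi_*D$ is ample, there is $c_1>0$ such that $h_D(y)\ge c_1\hat h(x)-O(1)$ outside a proper closed subset. For $\delta$ small, the two inequalities bound $\hat h(x)$. This leaves finitely many $x$. ∎

### 5.2. The local monodromy

We turn to Theorem C. As in Serre's argument with the Tate curve [Se], we produce elements of the Galois image from places of multiplicative reduction. Theorem B will provide such places in prescribed positions. We are free to enlarge $k$.

Let $V$ be the rational Tate module of the generic fiber. Let $G^{\mathrm{geo}}\subset G$ be the geometric monodromy group, and $\mathfrak g$ its Lie algebra. The Zariski closure of the topological monodromy group has a semisimple Lie algebra $\mathfrak g_{\mathbf Q}$ [De1, 4.2.9]. It follows that $\mathfrak g=\mathfrak g_{\mathbf Q}\otimes\mathbf Q_\ell$.

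Let $D$ be the ample divisor of the statement. The logarithm $N\in\mathfrak g_{\mathbf Q}$ of a unipotent power of the local monodromy around $D$ satisfies $\ker N=\operatorname{im}N$. We denote this subspace of $V$ by $W$. It is the toric part of the Tate module.

Let $N'$ be any endomorphism of $V$ with $\ker N'=\operatorname{im}N'=W'$. Complete it to an $\mathfrak{sl}_2$-triple, with weight $-1$ on $W'$. For a tensor space $E$ on $V$, let $E_{\le0}(W')$ be the sum of the weight spaces of weight at most $0$. This subspace depends only on $W'$, and it contains every tensor killed by $N'$.

**Lemma 5.1.** *Let $g\in G$. Then $\mathfrak g$ acts trivially on every $\mathfrak g$-submodule of $E$ that is contained in $E_{\le0}(gW)$.*

*Proof.* We first show that $N$ generates $\mathfrak g_{\mathbf Q}$ as an ideal. The complementary ideal $\mathfrak g'$ commutes with $N$. For a polarization $\psi$, it therefore preserves the form $\psi(\cdot,N\cdot)$ on the rational homology modulo $\ker N$, and this form is definite. The ideal $\mathfrak g'$ acts faithfully on that quotient, because it is semisimple and $N$ identifies the quotient with $\ker N$.

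So $\mathfrak g'$ is compact. The projection of a finite index subgroup of the integral monodromy to the corresponding adjoint $\mathbf Q$-group is discrete and Zariski dense. Hence $\mathfrak g'=0$.

Now $gNg^{-1}$ also generates $\mathfrak g$ as an ideal. Complete it to an $\mathfrak{sl}_2$-triple in $\mathfrak g$. A finite dimensional $\mathfrak{sl}_2$-module with no positive weight is trivial. So $gNg^{-1}$ kills the submodule, and then so does $\mathfrak g$. ∎

### 5.3. Proof of Theorem C

Take $E=\operatorname{End}(\operatorname{End}V)$. By Lemma 5.1, the intersection of the spaces $E_{\le0}(gW)$, for $g\in G^{\mathrm{geo}}$, is the space $E^{\mathfrak g}$ of invariants. Finitely many elements $g_1,\dots,g_p$ already give this intersection.

The dimension of an intersection of subspaces is upper semicontinuous. So there is an open normal subgroup $H\subset G$ such that
$$\bigcap_{i=1}^pE_{\le0}(h_ig_iW)=E^{\mathfrak g}\qquad\text{for all }h_1,\dots,h_p\in H.\tag{5.1}$$
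We take $H$ trivial modulo $\ell^2$, which ensures semistable reduction on the corresponding cover.

Let $U'\to U$ be a geometrically connected component of that cover. Let $\pi\colon X\to A$ be a smooth projective compactification of it, with normal crossing boundary. The subspace $g_iW$ is the toric part at a valuation above $D$. That valuation determines a prime divisor $D_i\subset X$, and $\pi_*D_i$ is a positive multiple of $D$.

In characteristic $0$, the pull-back of $\mathcal B$ extends to a semiabelian scheme on $X$ [FC, V.6.7]. Spread everything out over the $\Sigma$-integers, where $\Sigma$ contains the places above $\ell$. The toric rank is upper semicontinuous, so all fibers over the closure of $D_i$ are tori.

Let $x\in U(k)$, and choose $y\in U'(\overline k)$ above it. Apply Theorem B to each $D_i$. If $x$ is outside a fixed proper closed subset, then for every $i$ the point $y$ meets $D_i$ at some place $v_i$ outside $\Sigma$.

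Identify the Tate module of $\mathcal B_y$ with $V$ by a path in $U'$. Let $\mathfrak h$ be the Lie algebra of its Galois image, which is the Lie algebra of $G_x$. At $v_i$ the reduction is a torus. Inertia therefore provides an element $N_i\in\mathfrak h$ whose kernel and image are the toric part at $v_i$ [Gr].

This toric part is $h_ig_iW$ for some $h_i\in H$. To see this, pass to the strict henselization of the model at the reduction of $y$. There the finite parts of the $\ell$-power torsion are constant. They give the toric part both at $v_i$ and at the generic point of $D_i$. Changing the path alters the resulting subspace of $V$ by an element of $H$.

By Faltings' semisimplicity theorem [Fa0], $\mathfrak h$ acts semisimply on $V$, and hence on $\operatorname{End}V$. Let $\Pi\in E$ be an $\mathfrak h$-equivariant projector of $\operatorname{End}V$ onto $\mathfrak h$. Every $N_i$ kills $\Pi$, so (5.1) gives $\Pi\in E^{\mathfrak g}$. Thus $\mathfrak g$ normalizes $\mathfrak h$, and $\mathfrak h\cap\mathfrak g$ is an ideal of $\mathfrak g$.

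Let $\mathfrak g''$ be the complementary ideal. Since $\mathfrak h$ normalizes $\mathfrak g$, it normalizes $\mathfrak g''$, and
$$[\mathfrak h,\mathfrak g'']\subset\mathfrak h\cap\mathfrak g''=0.$$
In particular $N_1$ kills $\mathfrak g''$, so $\mathfrak g''\subset(\operatorname{End}V)_{\le0}(h_1g_1W)$. By Lemma 5.1, $\mathfrak g''$ is central in $\mathfrak g$, hence zero. Therefore $\mathfrak g\subset\mathfrak h$. As $G=G^{\mathrm{geo}}G_x$, the subgroup $G_x$ is open in $G$.

Finally, every Hodge tensor of $\mathcal B_x$ of weight zero is killed by $\mathfrak h$ [De2], and hence by $\mathfrak g$. By the theorem of the fixed part [De1], it remains a Hodge tensor along the whole family. So $\mathcal B_x$ has the generic Mumford–Tate group. ∎
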